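\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Bounding the Unification of Strengths in Curved and Warped Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider gauge bosons propagating in $d$, and gravitons in $n=d+\delta$, extra dimensions of arbitrary shape and warping, with flat 4-dimensional spacetime. From the null energy condition we prove two lower bounds on the scale at which the gauge and gravitational strengths unify. The first involves the lightest Kaluza-Klein graviton and, for $d=0$ and $\delta\le7$, is optimal to within $3\%$. The second involves the whole tower and shows that no geometry has parametrically fewer light gravitons than a torus, apart from an overall redshift. Unlike earlier general bounds, neither depends on the gradient of the warp factor.
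\end{abstract}

\maketitle

Gravity can become strong far below the Planck scale if extra dimensions are large~\cite{ADD} or warped~\cite{RS}, and gauge bosons may propagate in some of them~\cite{gauge}. Dedes and Kanti~\cite{DK} compared the two forces on a flat torus, with $d$ dimensions open to both and $\delta$ dimensions, of size $1/M_c$, open to gravitons alone. They found that the strengths meet at the scale $m_U$ given by
\begin{equation}
m_U^{2+\delta}=\alpha M_P^2M_c^\delta ,
\label{DK}
\end{equation}
where $\alpha$ is the fine-structure constant. A low $m_U$ then requires many light Kaluza-Klein (KK) gravitons. Other geometries can behave very differently: hyperbolic spaces combine a large volume with a large mass gap~\cite{KMST}. The closest general constraint is due to De Luca and Tomasiello~\cite{DT}, building on Ref.~\cite{Has}. It contains the maximal gradient of the warp factor, and gives no information on the volume when that gradient exceeds the KK masses. Later work removed the gradient from a \emph{lower} bound on the mass gap and derived further upper bounds on the masses~\cite{DDMT}, but we know of no bound on the warped volume that is free of it.

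In this letter we prove two such bounds. They turn Eq.~(\ref{DK}) into inequalities valid for every smooth compactification to flat space that obeys the null energy condition (NEC).

We begin with Einstein gravity in $4+n$ dimensions, $n=d+\delta$, with fundamental scale $M_{GR}$, on the background
\begin{equation}
ds^2=e^{2A}\,(ds^2_{\rm Mink_4}+ds_X^2).
\label{metric}
\end{equation}
Here $X$ is a smooth, compact, connected manifold and $A$ is a smooth function on it. All lengths and curvatures below refer to $ds_X^2$. We allow $X$ to have a boundary, provided any two interior points are joined by a shortest path lying in the interior; the interval of Ref.~\cite{RS} is an example. The gauge bosons live on a $d$-dimensional submanifold $\Sigma$, and matter lives at a point of $\Sigma$ where we set $A=0$. We write
\begin{equation}
u=e^{-A},\quad w=e^{(n+2)A},\quad d\mu=w\,d\vol .
\end{equation}
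Reduction to four dimensions gives $M_P^2=M_{GR}^{n+2}V$, and divides the squared gauge coupling by the proper volume $M_x^{-d}$ of $\Sigma$, where
\begin{equation}
V=\mu(X),\qquad M_x^{-d}=\int_\Sigma (e^{A})^{d}\,d\vol_\Sigma .
\end{equation}
The squared graviton masses, $0=m_0^2<m_1^2\le m_2^2\le\dots$, are the Neumann eigenvalues of $-\cL$, with $\cL=w^{-1}\nabla\cdot w\nabla$~\cite{spin2}. Let $N(E)$ be the number of $k\ge0$ with $m_k<E$. We measure the redshift of the matter brane by
\begin{equation}
W=\max_X e^A,\qquad \bar W^{n+2}=\frac1V\int_X w\,d\mu\le W^{n+2}.
\end{equation}

As in Ref.~\cite{DK}, the strength of a force is the interaction energy of two particles of mass $m$ at distance $1/m$, in units of $m$, computed from the higher-dimensional force law. At short distances this law does not depend on the geometry~\cite{hear}. In the normalization of Ref.~\cite{DK},\footnote{Restoring solid-angle and polarization factors multiplies $\alpha$, in all formulas for $m_U$, by a number depending only on $d$ and $\delta$.}
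\begin{equation}
\hat\alpha_{EM}=\alpha\Bigl(\frac{m}{M_x}\Bigr)^{d},\qquad
\hat\alpha_{GR}=\Bigl(\frac{m}{M_{GR}}\Bigr)^{n+2},
\label{strengths}
\end{equation}
and the two are equal at
\begin{equation}
m_U^{2+\delta}=\frac{\alpha M_P^2}{V M_x^d}.
\label{mU}
\end{equation}

Our only dynamical assumption is the NEC in the interior of $X$. Contracting the Ricci tensor of (\ref{metric}) with the null vector $\partial_t+\xi$, where $\xi$ is a unit vector on $X$, gives
\begin{equation}
\Ric(\xi,\xi)+(n+2)\,\frac{\nabla^2u(\xi,\xi)}{u}\ge0,
\label{NEC}
\end{equation}
with $\nabla^2u$ the Hessian. This is the reduced energy condition of Ref.~\cite{DT}. It holds for canonical scalars with any potential, for fluxes, and for sources of positive tension.

How low, then, can $m_U$ be for a given KK spectrum? Let $\omega_n$ be the volume of the unit $n$-ball and $j_{n/2}$ the first positive zero of the Bessel function of order $n/2$. For $n\ge1$ define
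\begin{gather}
\beta=\pi\sqrt{(n-1)/12},\qquad B=\tfrac92\cosh^2\beta,\nonumber\\
c_n=\omega_n\,j_{n/2}^{\,n},\qquad
C_n=32\,\omega_n\bigl[(n+2)\sqrt B\,\bigr]^{n+2}.
\end{gather}

\emph{Theorem 1.} If (\ref{NEC}) holds, then $m_1^nV\le c_nW^{n+2}$. Hence
\begin{equation}
m_U^{2+\delta}\ \ge\ \frac{\alpha M_P^2\,m_1^\delta}{c_n\,W^{n+2}}
\Bigl(\frac{m_1}{M_x}\Bigr)^{d}.
\label{T1}
\end{equation}

\emph{Theorem 2.} If (\ref{NEC}) holds, then $E^nV\le C_n\bar W^{n+2}N(E)$ for every $E>0$. Hence
\begin{equation}
m_U^{2+\delta}\ \ge\ \frac{\alpha M_P^2}{C_n\,\bar W^{n+2}}\,
\frac{E^\delta}{N(E)}\Bigl(\frac{E}{M_x}\Bigr)^{d}.
\label{T2}
\end{equation}

For comparison, Theorem 1 of Ref.~\cite{DT}, specialized to flat spacetime, reads
\begin{equation}
m_k^2\le a_n\max|\nabla A|^2+b_n\bigl(kW^{n+2}/V\bigr)^{2/n},
\label{old}
\end{equation}
with constants $a_n$, $b_n$. Theorem 2 at $E=m_k$ gives $m_k^2\le(C_nk\bar W^{n+2}/V)^{2/n}$. The gradient term is absent, and the maximum of the warp factor is replaced by a mean. For constant $A$, bounds of this form are classical~\cite{LY}; what is new is that they survive arbitrary warping.

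Both proofs rest on the focusing of geodesics. In polar coordinates about an interior point $x$ we have $d\vol=J\,ds\,d\Omega$, where $s$ is arc length and $J\sim s^{n-1}$ as $s\to0$. Each ray is followed until it stops minimizing or meets the boundary, and these rays cover $X$ up to a null set. With a prime denoting $d/ds$, the expansion $H=(\ln J)'$ obeys the Raychaudhuri inequality $H'\le-H^2/(n-1)-\Ric$, while $H=\Ric=0$ for $n=1$. Completing the square gives, for any function $\phi(s)$,
\[
(\phi^2H)'\le(n-1)\phi'^2-\phi^2\,\Ric .
\]
Set $q=u'/u$ and $\Theta=(\ln wJ)'=H-(n+2)q$. Since
\[
(\phi^2q)'=\phi^2u''/u+\phi'^2-(\phi'-q\phi)^2,
\]
condition (\ref{NEC}) implies
\begin{equation}
(\phi^2\Theta)'\le(n+2)\,u^2\bigl[(\phi/u)'\bigr]^2-3\phi'^2 .
\label{master}
\end{equation}

Let $\ell$ be the distance between $x$ and $y$. The value of $\Theta$ at $y$, on the ray from $x$, is $\Theta_y=\cL_y\ell$, and likewise $\Theta_x=\cL_x\ell$. These exist for almost every pair. Along the ray define
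\[
\lambda(s)=\int_0^su^{-2},\qquad\lambda=\lambda(\ell),\qquad
\zeta=\frac{\ell}{u_xu_y\lambda}.
\]
Both $\lambda$ and $\zeta$ are symmetric in $x$ and $y$. Integrating (\ref{master}) with $\phi=u\lambda(s)$, and using $\int\phi'^2\ge\phi(\ell)^2/\ell$, we find
\begin{equation}
\Theta_y\le\frac{n+2}{u_y^2\lambda}-\frac3\ell .
\label{one}
\end{equation}
Thus $wJs^3/\lambda(s)^{n+2}$ does not increase from its initial value $1/w_x$, and
\begin{equation}
w_xw_yJ\le\frac{\lambda^{n+2}}{\ell^3},\quad\text{i.e.}\quad
J\le\frac{\ell^{n-1}}{\zeta^{n+2}} .
\label{jac}
\end{equation}
Eqs.~(\ref{one}) and (\ref{jac}) express the focusing of light cones, and estimates of this type are known in weighted geometry~\cite{WW}.

\emph{Proof of Theorem 1.} Multiplying $u$ by a constant changes neither (\ref{NEC}), nor the masses, nor $V/W^{n+2}$. We may therefore take $W=1$, so that $u\ge1$. Fix an interior point $x$ and put $h=w_xw_yJ$. For $n\ge2$, Eqs.~(\ref{one}) and (\ref{jac}) give
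\[
\frac{h'}{h}\le\frac{n+2}{(h\ell^3)^{1/(n+2)}}-\frac3\ell
\le\frac{n-1}{h^{1/(n-1)}},
\]
where the last step is the arithmetic-geometric mean inequality with weights $n-1$ and $3$. Hence $(h^{n/(n-1)})'\le nh$, and
\[
h(\ell)\le\Bigl(n\int_0^\ell h\Bigr)^{1-1/n}.
\]
For $n=1$ this reads $h\le1$ and follows from (\ref{jac}). It remains true if we set $h=0$ beyond the end of the ray.

Let $v(\ell)=\int d\Omega\int_0^\ell h$, which is $w_x$ times the $\mu$-measure of the ball of radius $\ell$ about $x$. H\"older's inequality over the directions gives $v'\le n\,\omega_n^{1/n}v^{1-1/n}$. The function $R=(v/\omega_n)^{1/n}$ on $X$ therefore has $|\nabla R|\le1$. By construction, it is distributed under $w_x\mu$ like the radial coordinate of a Euclidean ball of radius $R_0$, where $\omega_nR_0^n=w_xV$.

Let $f$ be the first nonconstant radial Neumann eigenfunction of that ball. Its eigenvalue is $j_{n/2}^2/R_0^2$. Then $f(R)$ has zero $\mu$-average, and its Rayleigh quotient on $X$ is at most $j_{n/2}^2/R_0^2$. Thus $m_1^nw_xV\le c_n$. Letting $x$ approach a maximum of $A$ sends $w_x\to1$. $\square$

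This argument uses the highest point of the warp factor, which controls only one family of balls. To count the whole tower we need an estimate that holds everywhere. Although $\ell\Theta_y$ alone has no universal upper bound, a combination of the two ends does:
\begin{equation}
\begin{gathered}
\ell\,(u_x^2\Theta_x+u_y^2\Theta_y)\le2g\,u_xu_y-3(u_x^2+u_y^2),\\
g=\min\{(n+2)\zeta,\ 3\cosh\beta\}.
\end{gathered}
\label{two}
\end{equation}
The idea of adding the two ends is taken from Bamler's two-point estimate for super Ricci flows~\cite{Bam}, which involves no warp factor.

The first alternative for $g$ follows by adding (\ref{one}), multiplied by $\ell u_y^2$, to its counterpart with $x$ and $y$ exchanged. For the second, let $\theta=\pi\lambda(s)/2\lambda$. Integrate (\ref{master}) from $x$ with $\phi=u\sin\theta$, and from $y$ with $\phi=u\cos\theta$. The sum is
\begin{align}
u_x^2\Theta_x+u_y^2\Theta_y
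&\le(n-1)\int u^2\theta'^2-3\int u'^2\nonumber\\
&=3\Bigl(\frac{\beta^2}{\lambda}-\int u'^2\Bigr).
\label{sum}
\end{align}
To bound the last integral, let $P_\pm(s)$ be the affine functions with $P_\pm(0)=u_x$ and $P_\pm(\ell)=e^{\pm\beta}u_y$. Define $a$ and $b$ by $a\pm b=P_\pm'/P_\pm$. Then $a'=-a^2-b^2$ and $\int b=\beta$, so
\[
u'^2\ge2auu'-a^2u^2=(au^2)'+b^2u^2 .
\]
By Cauchy-Schwarz, $\int b^2u^2\ge\beta^2/\lambda$. Evaluating $au^2$ at the ends,
\[
\int u'^2\ge\frac{u_x^2+u_y^2-2u_xu_y\cosh\beta}{\ell}+\frac{\beta^2}{\lambda}.
\]
Inserting this in (\ref{sum}) completes the derivation of (\ref{two}).

\emph{Proof of Theorem 2.} We construct localized trial functions, show that their average energy is low, and count the modes needed to represent them. Put $r=\sqrt B/E$, $\tau=\ell^2/r^2$ and $d\nu=u^{-2}d\mu$, and define
\[
p(x,y)=\frac{e^{-\tau/2}}{Z(x)},\qquad Z(x)=\int e^{-\tau/2}\,d\nu(y).
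\]
Thus $\int p\,d\nu(y)=1$ for every $x$. We work in the Hilbert space of functions of $(x,y)$ with measure $V^{-1}d\mu(x)\,d\nu(y)$, in which $\Phi=\sqrt p$ is a unit vector. We write $\langle F\rangle=(\Phi,F\Phi)$ and $\cE=\|\nabla_x\Phi\|^2$.

For any Lipschitz function $f\ge0$,
\begin{equation}
\int\Bigl[f\,(1+\ell\Theta_y)+\tfrac12\nabla f\cdot\nabla_y\ell^2\Bigr]d\mu(y)\ge0 .
\label{parts}
\end{equation}
Indeed, on each ray from $x$ this is the integral of the bounded function $(fswJ)'$, and $fswJ$ vanishes at $s=0$ and is nonnegative at the other end.

First take $f=p(x,\cdot)$, divide by $u_x^2$ and integrate over $d\mu(x)$. With $t=u_y/u_x$, this gives
\[
\langle t^2(1+\ell\Theta_y-\tau)\rangle\ge0 .
\]
Next apply (\ref{parts}) in the variable $x$, with $f=p(\cdot,y)$, and integrate over $d\nu(y)$. We have $\frac12\nabla_x\ell^2=-r^2\nabla_x(\ln p+\ln Z)$. The term containing $Z$ drops out because $\int\nabla_xp\,d\nu(y)=0$, which leaves
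\[
\langle1+\ell\Theta_x\rangle\ge r^2\langle|\nabla_x\ln p|^2\rangle=4r^2\cE .
\]
Adding the last two inequalities, using (\ref{two}) and maximizing over $t$, we obtain
\begin{equation}
4r^2\cE\le\langle2gt-(2+\tau)t^2\rangle-2\le\langle G\rangle-2,
\label{energy}
\end{equation}
where $G=g^2/(2+\tau)\le B$.

Now let $\eta=\max(G-1,0)$ if $w_x\le2B\bar W^{n+2}$, and $\eta=0$ otherwise. By Markov's inequality the excluded points $x$ have $\mu$-measure at most $V/2B$. Hence $\langle\eta\rangle\ge\langle G\rangle-\frac32$, and
\begin{equation}
\langle\eta\rangle\ge\tfrac12+4r^2\cE,\qquad
\|\eta\Phi\|^2\le B\langle\eta\rangle .
\label{eta}
\end{equation}
Let $\Pi$ project, in the variable $x$, onto the modes with $m_k<E$. Then
\[
\|(1-\Pi)\Phi\|^2\le\cE/E^2\le\langle\eta\rangle/4B .
\]
It follows that
\[
\langle\eta\rangle=(\Phi,\Pi\eta\Phi)+((1-\Pi)\Phi,\eta\Phi)
\le\|\Pi\eta\Phi\|+\tfrac12\langle\eta\rangle,
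\]
so $\|\Pi\eta\Phi\|\ge\frac14$.

On the other hand, let $\psi_k$ be the real eigenfunctions, orthonormal for $\mu/V$, and let $S=\sup_y\int\eta^2d\mu(x)$. By Cauchy-Schwarz,
\[
\Bigl(\int\psi_k\,\eta\Phi\,\frac{d\mu(x)}{V}\Bigr)^2
\le\frac SV\int\psi_k^2\,p\,\frac{d\mu(x)}{V}.
\]
Integrating over $d\nu(y)$ and summing over $m_k<E$ gives
\begin{equation}
\tfrac1{16}\le\|\Pi\eta\Phi\|^2\le N(E)\,S/V .
\label{count}
\end{equation}

It remains to bound $S$, using polar coordinates about $y$. Since $(n+2)^2\zeta^2\ge(2+\tau)G$, Eq.~(\ref{jac}) yields
\[
J\le(n+2)^{n+2}\,\ell^{n-1}\,[(2+\tau)G]^{-(n+2)/2}.
\]
Moreover $\eta^2\le2G^{(n+2)/2}$. This is clear for $n\ge2$, and holds for $n=1$ because then $G\le9/2$. Finally,
\[
n\omega_n\int_0^\infty\frac{\ell^{n-1}d\ell}{(2+\ell^2/r^2)^{(n+2)/2}}
=\frac{\omega_nr^n}{2}.
\]
Therefore $S\le2B\bar W^{n+2}(n+2)^{n+2}\omega_nr^n$. With $r=\sqrt B/E$, Eq.~(\ref{count}) becomes the stated bound. $\square$

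We now apply these results to the four cases distinguished in Ref.~\cite{DK}. For numerical values we use $\alpha=10^{-2}$ and $M_P=1.22\times10^{19}$ GeV.

({\it i}) $\delta=d=0$. There is no internal geometry, and $m_U=\sqrt\alpha\,M_P$ as in Ref.~\cite{DK}.

({\it ii}) $\delta\ne0$, $d=0$. Theorem 1 becomes
\begin{equation}
(Wm_U)^{2+\delta}\ge\alpha M_P^2\,m_1^\delta/c_\delta .
\label{caseii}
\end{equation}
The constant is nearly optimal. Take an unwarped torus whose KK momenta form, up to scale, the root lattice $A_1$, $A_2$, $A_3$, $D_4$, $D_5$, $E_6$ or $E_7$. These have minimal squared length $2$ and determinants $\Delta=2,3,4,4,4,3,2$~\cite{CS}, so that $m_1^nV=(2\sqrt2\,\pi)^n/\sqrt\Delta$. Table~\ref{tab} compares this with $c_n$. The bound is attained for $\delta=1$, and for $\delta\le7$ it lies less than $3\%$ below the value of $m_U$ on these tori. When restricted to flat tori, Theorem 1 is Levenshtein's packing bound for lattices~\cite{Lev}.

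\begin{table}[t]
\caption{The bound $c_n^{1/n}$ on $m_1V^{1/n}$ at $W=1$, the value on the root-lattice torus, and the ratio of $m_U$ on that torus to the lower bound (\ref{caseii}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & bound & torus & ratio for $m_U$\\ \hline
1 & $2\pi$ & $2\pi$ & 1\\
2 & 6.792 & 6.752 & 1.003\\
3 & 7.243 & 7.053 & 1.016\\
4 & 7.654 & 7.472 & 1.016\\
5 & 8.034 & 7.736 & 1.027\\
6 & 8.389 & 8.108 & 1.026\\
7 & 8.723 & 8.457 & 1.024
\end{tabular}
\end{ruledtabular}
\end{table}

The power of $W$ is optimal as well. Consider the flat slab $[0,L]\times T^{n-1}$, with circles of length $4\pi/\kappa$, matter at $z=0$, and the profile $w=e^{\kappa z}$ familiar from linear dilaton models~\cite{LD}. Since $u$ is convex, (\ref{NEC}) holds. The nonzero eigenvalues along the interval are $\kappa^2/4+(\pi k/L)^2$, so $m_1\ge\kappa/2$ and
\[
m_1^nV\ge\tfrac12(2\pi)^{n-1}(W^{n+2}-1)
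\]
for arbitrarily large $W$.

The cubic six-torus of Ref.~\cite{DK} has $M_c=10$ GeV, $m_1=2\pi M_c$ and $m_U=187$ TeV. At the same mass gap, the $E_6$ torus gives $154$ TeV, and no geometry in our class gives $Wm_U<150$ TeV. Conversely, $Wm_U\le10$ TeV forces a KK graviton lighter than $8.3$ GeV for every $\delta\le7$.

Theorem 2 shows that such a graviton cannot be an isolated state, since
\begin{equation}
N(E)\ge\frac{\alpha M_P^2\,E^\delta}{C_\delta\,(\bar Wm_U)^{2+\delta}}
\end{equation}
at every energy. Up to a constant and the redshift, this is the multiplicity of flat large extra dimensions.

({\it iii}) $\delta=0$, $d\ne0$. Here $\Sigma=X$, and the definitions alone give $VM_x^d\le W^2$. Hence $Wm_U\ge\sqrt\alpha\,M_P$, with equality exactly when $A$ is constant. The high unification scale found in Ref.~\cite{DK} holds for every unwarped $X$ and can be lowered only by redshift.

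({\it iv}) $\delta\ne0$, $d\ne0$. Setting $E=M_x$ in (\ref{T2}) gives
\begin{equation}
m_U^{2+\delta}\ge\frac{\alpha M_P^2\,\widetilde M_c^{\,\delta}}{C_n\bar W^{n+2}},
\qquad \widetilde M_c^{\,\delta}\equiv\frac{M_x^\delta}{N(M_x)} .
\label{caseiv}
\end{equation}
This is the general form of Eq.~(\ref{DK}), with the compactification scale read off from the spectrum. On the torus with $M_c\le M_x$ one has $N(M_x)\le(1+M_x/\pi M_c)^\delta$, so $\widetilde M_c\ge M_c/2$. The torus therefore saturates (\ref{caseiv}) up to a constant, however large $M_x/M_c$ is.

For $\delta=1$ there is also a sharp bound from which $M_x$ drops out. Suppose that $X$ is closed, that $\Sigma$ is a closed minimal hypersurface, and that the normal derivative of $A$ vanishes on it. Eq.~(\ref{master}) holds equally for the geodesics normal to $\Sigma$, now with $\Theta(0)=0$, and the choice $\phi=u$ gives $\Theta\le0$. The $\mu$-measure $v(s)$ of the points within distance $s$ of $\Sigma$ then obeys $v'\le2\int_\Sigma w\le2W^3M_x^{-d}$. The trial function $\cos(\pi v/V)$ yields $m_1V\le2\pi W^3M_x^{-d}$, that is,
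\begin{equation}
(Wm_U)^3\ge\alpha M_P^2\,m_1/2\pi .
\end{equation}
Equality holds on the torus with $M_c\le M_x$.

This independence of $M_x$ already fails for $d=\delta=2$. The K3 surface carries Ricci-flat metrics of fixed volume and bounded diameter in which a holomorphic, hence minimal, sphere $\Sigma$ has arbitrarily small area~\cite{Don}. Since $m_1\ge\pi/{\rm diam}$ when $\Ric\ge0$~\cite{ZY}, Eq.~(\ref{mU}) gives $m_U^4/(\alpha M_P^2m_1^2)\to0$. A general bound must therefore contain $M_x$, as (\ref{T1}) and (\ref{T2}) do.

Finally, we comment on the hypotheses. The NEC cannot be dropped: there are closed hyperbolic surfaces with $V\to\infty$ and $m_1\to1/2$~\cite{HM}, which realize the proposal of Ref.~\cite{KMST} and violate both bounds. Our results do not cover NEC-violating sources in the interior, such as orientifold planes or Casimir energy. Nor do they cover brane-localized kinetic terms, or the anti-de Sitter vacua also treated in Ref.~\cite{DT}. The constant $C_n$ is large and we have not tried to optimize it. As in Ref.~\cite{DK}, $m_U$ is defined by the short-distance laws (\ref{strengths}), so it marks the crossing of the full potentials only when $1/m_U$ is small compared with the geometric scales near the matter brane. The bounds on $V$ do not depend on this proviso.

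In conclusion, the toroidal formula for the unification of strengths is, up to a constant and a redshift, a lower bound for all smooth compactifications to flat space that obey the null energy condition. For gauge fields on a 3-brane and up to seven extra dimensions, we have determined the lowest possible value of $Wm_U$ at a given mass gap to within $3\%$. We have also removed the gradient of the warp factor from the general bound (\ref{old}) on the whole graviton tower. Within this class of theories, unification far below the Planck scale requires either a dense tower of light gravitons or a strongly redshifted matter brane.

\end{document}
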